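\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{problem}[theorem]{\sc Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\par\noindent{\it #1}}

\begin{document}
\title{Global minimality of Ginzburg-Landau vortex sheets\\ for general potentials in every dimension $N\neq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ginzburg-Landau energy $E_\eps$ with a general potential $W$, for $\R^N$-valued maps on $B^N\times(0,1)^n$ with degree-one vortex boundary data. For convex $W$, the radial vortex sheet was known to be the unique global minimizer for all $\eps>0$ if $N\geq7$. In lower dimensions this was obtained recently for the quartic potential. We prove it for every convex $W$ and every $\eps>0$ in dimensions $N=2,4,5,6$. If $N=2$, monotonicity of $W$ is enough. The proofs calibrate the energy along nested spheres whose centers are chosen according to the competitor. The case of a general convex potential in dimension $N=3$ remains open.
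\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $N\geq2$, $n\geq0$ and $\Omega=B^N\times(0,1)^n$, so that $\Omega$ is the unit ball $B^N$ when $n=0$. For $\eps>0$, we minimize
$$
E_\eps(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2)\Big]dx\,dz
$$
over $\cA_N=\{u\in H^1(\Omega;\R^N): u(x,z)=x\text{ on }\partial B^N\times(0,1)^n\}$, under the assumption
\begin{equation}\label{convex}
W\in C^2((-\infty,1]),\qquad W(0)=0,\qquad W(t)>0\text{ for }t\neq0,\qquad W\text{ convex}.
\end{equation}
The choice $W(t)=t^2/2$ gives the usual quartic potential. The natural candidate for the minimizer is the \emph{vortex sheet solution} $u_\eps(x,z)=f_\eps(|x|)\frac{x}{|x|}$, where
\begin{equation}\label{ode}
-f_\eps''-\frac{N-1}{r}f_\eps'+\frac{N-1}{r^2}f_\eps=\frac1{\eps^2}W'(1-f_\eps^2)f_\eps,\qquad f_\eps(0)=0,\quad f_\eps(1)=1.
\end{equation}
Under \eqref{convex}, this profile is unique and $f_\eps,f_\eps'>0$ in $(0,1)$; see \cite{IN1,IR}.

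\subsection{Minimality for convex potentials}

Ignat and Rus \cite[Theorem 1]{IR} showed that $u_\eps$ is the unique minimizer if $N\geq7$. They asked whether this persists under \eqref{convex} for $2\leq N\leq6$ \cite[Open problem 2]{IR}. We give a positive answer in four of these five dimensions.

\begin{theorem}\label{thm:main}
Let $W$ satisfy \eqref{convex}, $n\geq0$ and $N\geq2$, $N\neq3$. For every $\eps>0$, $u_\eps$ is the unique global minimizer of $E_\eps$ in $\cA_N$.
\end{theorem}

The problem in the cylinder reduces to the one in the ball, for which the following was known.

\medskip\noindent{\it I. General convex potentials.} The case $N\geq7$ is due to Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}. For $2\leq N\leq6$, $u_\eps$ is a local minimizer for all $\eps$ \cite{IN1}, and a global one for $\eps$ above a threshold $\eps_N>0$ \cite{IR}. For $N\geq4$, it minimizes among gradient fields \cite{INN}. If $\eps<\eps_N$, it is unstable among $\R^{N+1}$-valued maps \cite{IN1,IR}, so a proof in this range has to use the dimension of the target.

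\medskip\noindent{\it II. The quartic potential.} The question goes back to Bethuel, Brezis and H\'elein \cite[Problem 10]{BBH}. For $N=2$, it was answered by Pacard and Rivi\`ere \cite{PR} for small $\eps$, and by Chen, Liu, Wei and Yang \cite{CLWY} for all $\eps$. Ignat and Nguyen \cite{IN2} then treated all $N\geq2$. The proofs in \cite{CLWY,IN2} transplant a competitor to $\R^N$, where the entire vortex is minimizing by the work of Mironescu, Millot and Pisante \cite{M,MP,P}. The resulting error is controlled by identities specific to the quartic potential. We use neither of these ingredients.

\medskip
Our arguments do not reach $N=3$. What is left of the question of \cite{IR} is therefore:

\begin{problem}
Does Theorem \ref{thm:main} hold for $N=3$ and every $W$ satisfying \eqref{convex}?
\end{problem}

\subsection{Non-convex potentials when $N=2$}

In the plane, \eqref{convex} can be weakened to
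\begin{equation}\label{mono}
W\in C^2((-\infty,1]),\qquad W\geq0=W(0),\qquad W'>0\text{ in }(0,1].
\end{equation}

\begin{theorem}\label{thm:2d}
Let $N=2$, $n\geq0$ and let $W$ satisfy \eqref{mono}. For every $\eps>0$, $E_\eps$ has a unique global minimizer in $\cA_2$. It equals $f_\eps(|x|)\frac x{|x|}$ for an increasing solution $f_\eps$ of \eqref{ode}.
\end{theorem}

Both proofs compare the energy of a minimizer in a ball $B_r(c)$, corrected by a boundary term, with that of $u_\eps$ in $B_r(0)$. As $r$ varies, the center may move with any velocity $\xi$ with $|\xi|\leq1$, because the balls then stay nested. We choose $\xi$ from the trace of the minimizer on the sphere so that the difference is monotone in $r$. For $N=2$, the discs grow from the zero of the minimizer, and $\xi$ is provided by a weighted inequality of Wirtinger type. For $N=4,5,6$, the balls shrink from $B^N$. Their motion compensates for the spherical mean, which is the one mode that the Hardy inequality of \cite{INSZ} fails to control.

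The use of growing discs is inspired by the ball constructions of Jerrard \cite{J} and Sandier \cite{S}, and the corrected energies by Weiss's monotonicity formula \cite{W}. Division by the profile is as in \cite{M}. The inverse of the profile is also used by Liu and Zhao \cite{LZ}, and a harmonic continuation of the vortex by Deng, Li, Liu and Ma \cite{DLLM}.

Section \ref{s2} fixes the notation. Theorem \ref{thm:2d} is proved in Section \ref{s3} and Theorem \ref{thm:main} in Section \ref{s4}. The Appendix contains the inequality on the circle.

\section{Reduction to the ball. Moving spheres}\label{s2}

As observed in \cite{IR}, $E_\eps(u)$ is the sum of $\frac12\int_\Omega|\nabla_zu|^2$ and of the integral over $z$ of the energies of the slices $u(\cdot,z)$. It is thus enough to treat $n=0$, and we assume this from now on. We write
$$
B=B^N,\quad k=N-1,\quad f=f_\eps,\quad U=f(|x|)\tfrac{x}{|x|},\quad V(\sigma)=\eps^{-2}W(1-\sigma),
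$$
$$
q(r)=-V'(f(r)^2),\qquad p(r)=\frac{rf'(r)}{f(r)},\qquad \cE(u;D)=\frac1{|\bS^k|}\int_D\big[|\nabla u|^2+V(|u|^2)\big]dx.
$$
By \eqref{ode}, $(r^{N+1}(f/r)')'=-r^Nqf$. Since $q>0$ where $f<1$,
\begin{equation}\label{p}
f/r\text{ is strictly decreasing},\qquad p\leq1.
\end{equation}

Throughout, $u$ denotes a global minimizer, which exists by the direct method. We have to show that $u=U$. Truncation and elliptic regularity give $|u|\leq1$, $u\in C^1(\bar B)\cap C^2(B)$ and $\Delta u=V'(|u|^2)u$. We use the classical unique continuation theorem for the inequality $|\Delta y|\leq C|y|$. In particular, two bounded solutions in $B$ with the same Cauchy data on a sphere contained in $\bar B$ coincide.

We denote by $\av{\cdot}$ the mean over $\omega\in\bS^k$, by $\|\cdot\|$ the associated $L^2$ norm, and by $\nabla_S$ the gradient on $\bS^k$. Functions on $\partial B_r(c)$ are evaluated at $c+r\omega$. For $\xi\in\R^N$ with $|\xi|\leq1$, set
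$$\ell=1+\xi\cdot\omega\geq0,\qquad\text{so that }\av\ell=1.$$
The spheres $\partial B_{r+h}(c+h\xi)$ have normal velocity $\ell$. Along this family, at $h=0$,
\begin{equation}\label{move}
\frac d{dh}\cE(u;B_r(c))=r^k\av{\ell(|\nabla u|^2+V(|u|^2))},\qquad
\frac d{dh}\phi(c+r\omega)=\ell\,\partial_\nu\phi+\frac1r\,\xi\cdot\nabla_S\phi.
\end{equation}
We also use the integration by parts formula
\begin{equation}\label{ibp}
\av{\xi\cdot\nabla_S\phi}=k\av{(\xi\cdot\omega)\phi}.
\end{equation}

\section{Growing discs. Proof of Theorem \ref{thm:2d}}\label{s3}

In this section $N=2$ and $W$ satisfies \eqref{mono}. The first lemma follows the approach of Bauman, Carlson and Phillips \cite{BCP}.

\begin{lemma}\label{lem:zero}
The minimizer $u$ has exactly one zero $a\in B$.
\end{lemma}

\begin{proof}
For $e\in\bS^1$, the function $y=u\cdot e$ solves $\Delta y=V'(|u|^2)y$. Suppose that $y$ vanishes on the whole boundary of one of its nodal domains $D$. Then $u-2y1_De$ is a minimizer with the same modulus as $u$. Hence $y1_D$ solves the same linear equation, which contradicts unique continuation. Every nodal domain thus reaches one of the two open half-circles $\{\pm x\cdot e>0\}\subset\partial B$. Consequently $\{y>0\}$ and $\{y<0\}$ are connected.

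It follows that $\nabla y\neq0$ on $\{y=0\}\cap B$. Otherwise, by the Hartman--Wintner theorem \cite{HW}, $y$ is asymptotic at some point to a nonzero homogeneous harmonic polynomial of degree at least two. Then $y$ has alternating signs on four segments issuing from that point. A Jordan curve through the two positive segments would disconnect $\{y<0\}$.

As $e$ is arbitrary, $\nabla u$ is invertible at each zero of $u$, and the field $J=(u\times\partial_2u,-u\times\partial_1u)$ vanishes only at the zeros of $u$. Near such a zero $a$, we have $J(x)=\det\nabla u(a)\,(x-a)+o(|x-a|)$, so its index is $+1$. Since $J\cdot x=1$ on $\partial B$, the indices add up to $1$.
\end{proof}

The next lemma selects the velocity of the center. It is proved in the Appendix.

\begin{lemma}\label{lem:circle}
Let $v\in H^1(\bS^1;\R^2)$ either vanish somewhere or have winding number one. Then there is $\xi\in\R^2$, $|\xi|\leq1$, such that
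$\av{\ell|v|}^2\leq\av{\ell|v'|^2}$, where $\ell=1+\xi\cdot\omega$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
{\it Step 1: The profile.} Let $U=f(|x|)\frac x{|x|}$ minimize $E_\eps$ among the maps of this form. We may take $0\leq f\leq1$. We may also take $f$ nondecreasing: by the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities, Schwarz symmetrization of $1-f$ does not increase the energy. The profile solves \eqref{ode}. The first component of $U$ is superharmonic in $B\cap\{x_1>0\}$, so $f>0$ in $(0,1]$, and $f'(0)>0$ by Hopf's lemma.

If $f'(r)=0$ for some $0<r<1$, then $f''(r)=0$, and \eqref{ode} gives $f'''(r)=-2f(r)/r^3<0$. If $f'(1)=0$, then $f''(1)=1$. Both cases contradict $f'\geq0$. Hence $f'>0$ on $[0,1]$.

Since $|u|,|U|\leq1$, we may redefine $V=0$ on $[1,\infty)$; then $V'$ is Lipschitz. Extend $f$ by
$$f(r)=A_+r+A_-/r\quad\text{for }r\geq1,\qquad A_\pm=\tfrac12(1\pm f'(1)).$$
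Now $f$ is a $C^2$ diffeomorphism of $[0,\infty)$. It satisfies \eqref{p} and $f''+f'/r-f/r^2+qf=0$ on $(0,\infty)$. We extend $u$ by $U$ outside $B$. By Lemma \ref{lem:zero}, Lemma \ref{lem:circle} applies to the trace of $u$ on every circle $\partial B_r(c)$ with $|c-a|\leq r$.

\step{Step 2: The corrected energy.} Let $S=f'\circ f^{-1}$ and $\Psi(\rho)=2\int_0^\rho S$, and define
$$
X(c,r)=\cE(u;B_r(c))-r\av{\Psi(|u|)}-\big[\cE(U;B_r(0))-r\Psi(f(r))\big].
$$
Let $r\neq1$. The circle $\partial B_r(c)$ meets $\partial B\cup\{a\}$ in a finite set, so \eqref{move} applies by dominated convergence. Put $v=u(c+r\,\cdot)/f(r)$ and $F_r(\rho)=S(\rho)^2-V(\rho^2)+\Psi(\rho)/r$. Using \eqref{ibp}, we find that the derivative of $X(c+h\xi,r+h)$ at $h=0$ is
\begin{equation}\label{dX}
r\Big\langle\ell\Big|\partial_\nu u-S(|u|)\frac u{|u|}\Big|^2\Big\rangle
+\frac{f(r)^2}{r}\av{\ell(|v'|^2-2|v|+1)}+r\av{\ell D_r(|u|)},
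\end{equation}
where
$$D_r(\rho)=\frac{2f(r)}{r^2}(\rho-f(r))-F_r(\rho)+F_r(f(r)).$$
The equation for $f$ gives
$$
\frac d{ds}D_r(f(s))=2f'(s)\Big[\frac1r\Big(\frac{f(r)}r-\frac{f(s)}s\Big)+\Big(\frac1r-\frac1s\Big)\Big(\frac{f(s)}s-f'(s)\Big)\Big].
$$
By \eqref{p}, this has the sign of $s-r$. Thus $D_r(\rho)\geq0$, with equality only for $\rho=f(r)$.

If $|c-a|\leq r$ and $\xi$ is given by Lemma \ref{lem:circle}, then $\av{\ell(|v'|^2-2|v|+1)}\geq(\av{\ell|v|}-1)^2$. All three terms of \eqref{dX} are then nonnegative.

\step{Step 3: Monotonicity.} The function $m(r)=\max_{|c-a|\leq r}X(c,r)$ is continuous, and $m(0^+)=0$. The constraint is preserved along $(c+h\xi,r+h)$ for $h\geq0$. By Step 2, the right Dini derivatives of $m$ are nonnegative at every $r\neq1$. Hence $m$ is nondecreasing and nonnegative.

\step{Step 4: We prove that $m\equiv0$.} The energy densities of $u$ and $U$ have the form $2A_+^2+e_u$ and $2A_+^2+e_U$, with $e_u,e_U\in L^1(\R^2)$. Likewise, for some constant $C_0$,
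$$\Psi(|u|)=2A_+^2|x|+C_0+\psi_u,\qquad\Psi(|U|)=2A_+^2|x|+C_0+\psi_U,$$
where $\psi_u,\psi_U$ are bounded and equal to $4A_+A_-/|x|+O(|x|^{-3})$ at infinity. Therefore
$$
2\pi X(c,r)=\int_{B_r(c)}e_u-\int_{B_r(0)}e_U-2A_+^2\int_{\partial B_r(c)}(|x|-r)-\Big[\int_{\partial B_r(c)}\psi_u-\int_{\partial B_r(0)}\psi_U\Big].
$$
For $|c|\leq2r$ we have $|c+r\omega|\geq r+c\cdot\omega+(c\cdot\omega^\perp)^2/(6r)$. Hence $\int_{\partial B_r(c)}(|x|-r)\geq\pi|c|^2/6$.

Let $c_r$ realize $m(r)\geq0$, and let $r\to\infty$. The bracket is $O(r)$, so $|c_r|=O(\sqrt r)$. This in turn shows that the bracket tends to $0$ and that $B_r(c_r)$ exhausts $\R^2$. We obtain
$$\lim_{r\to\infty}m(r)\leq\cE(u;B)-\cE(U;B)\leq0,$$
and so $m\equiv0$.

\step{Step 5: Conclusion.} Fix $r<1$ and let $c$ realize $m(r)$. Since $m\equiv0$, the quantity \eqref{dX} is nonpositive for every $|\xi|\leq1$. Taking $\xi$ from Lemma \ref{lem:circle}, we get $|u|=f(r)$ and $\partial_\nu u=f'(r)v$ on $\partial B_r(c)$. In particular, this circle lies in $B$, and $v$ is an $\bS^1$-valued map of degree one. Taking $\xi=0$, we get $\av{|v'|^2}\leq1$, so $v(\omega)=R\omega$ for a rotation $R$.

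Thus $u$ and $RU(\cdot-c)$ have the same Cauchy data on $\partial B_r(c)$, and they coincide in $B$. The boundary condition forces $c=0$ and $R=I$.
\end{proof}

\section{Shrinking balls. Proof of Theorem \ref{thm:main}}\label{s4}

In this section $N\in\{4,5,6\}$ and $W$ satisfies \eqref{convex}. Then $V$ is convex, $0\leq p\leq1$, and $q$ is nonincreasing with $q(1)=0$. To a ball $B_r(c)\subset B$ we associate
$$
v(\omega)=\frac{u(c+r\omega)}{f(r)},\qquad g(\omega)=\frac{r\,\partial_\nu u(c+r\omega)}{f(r)},\qquad b=|\av v|,\qquad\psi=v-\av v-\omega .
$$
On the set $\mathcal K=\{(c,r):0<r\leq1-|c|,\ b\leq0.75\}$, we define
$$
Z(c,r)=\cE(u;B_r(c))-\cE(U;B_r(0))+w(r)\big[p(r)(1-\|v\|^2)+\|\psi\|^2+\Lambda(b)\big],
$$
where $w(r)=r^{N-2}f(r)^2$ and
$$
\Lambda(b)=\begin{cases}0.9\,b+1.5\,b^2,&0\leq b\leq0.2,\\ 1.5\,b-0.06,&0.2\leq b\leq0.65,\\ 1.2\,b+0.135,&0.65\leq b\leq0.75.\end{cases}
$$
The function $\Lambda$ is $C^1$ except for a concave corner at $0.65$. Note that $Z(0,1)=\cE(u;B)-\cE(U;B)$. We shall prove that $Z\geq0$ on $\mathcal K$.

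\subsection{Two estimates on a fixed ball}

We recall the usual factorization inequality. If $\phi>0$ satisfies $-\phi''-\frac ks\phi'\geq a(s)\phi$ on $(0,1]$, then
\begin{equation}\label{picone}
\int_0^1(\zeta'^2-a\zeta^2)s^k\,ds\geq\frac{\phi'(1)}{\phi(1)}\zeta(1)^2
\end{equation}
for every $\zeta$ vanishing near $0$. If $a=O(s^{-2})$, this extends by density to all radial $\zeta\in H^1(B)$.

\begin{lemma}\label{lem:G}
The function $G=r^2q+p^2+kp$ satisfies $kp\leq G\leq N+\frac32$ in $(0,1]$.
\end{lemma}

\begin{proof}
The lower bound is clear. Since $q$ is nonincreasing, \eqref{picone} applies with $\phi(s)=f(rs)$ and $a=r^2q(r)-k/s^2$. The choice $\zeta=s-s^3/3$ gives
$$
\Big(\frac1{N+2}-\frac2{3(N+4)}+\frac1{9(N+6)}\Big)r^2q\leq\frac{4(N+5)}{9(N+4)}-\frac49\,p.
$$
For $N=4,5,6$, this bounds $r^2q$ by $5.3-4.7p$, $6.3-5.6p$ and $7.3-6.5p$, respectively. We conclude by $p^2+kp\leq Np$.
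\end{proof}

\begin{lemma}\label{lem:exit}
If $(c,r)\in\mathcal K$ and $b=0.75$, then $Z(c,r)>0$.
\end{lemma}

\begin{proof}
Unless indicated otherwise, $f,p,q,w$ are evaluated at $r$.

\step{Step 1: Upper bound for $U$.} Differentiation and \eqref{ode} give the Pohozaev identity
$$(N-2)\cE(U;B_r(0))+2\int_0^rV(f(s)^2)s^kds=w(k-p^2)+r^NV(f^2).$$
Since $V(f(s)^2)\geq V(f^2)$ for $s\leq r$, it follows that
\begin{equation}\label{EU}
\cE(U;B_r(0))\leq w\,\frac{k-p^2}{N-2}+\frac{r^N}NV(f^2).
\end{equation}

\step{Step 2: An affine minorant of $V$.} We claim that for some $\kappa\in[0,\frac13]$ and all $\sigma\geq0$,
\begin{equation}\label{minor}
r^2V(\sigma)\geq r^2V(f^2)-\kappa(N-\kappa)(\sigma-f^2)-\big(p^2+\tfrac{3N}{20}\kappa\big)f^2.
\end{equation}
Let $Q=\frac13(N-\frac13)$. If $r^2q\leq Q$, we solve $\kappa(N-\kappa)=r^2q$ and use the tangent line of $V$ at $f^2$.

Otherwise, we take $\kappa=\frac13$ and $R\in(r,1)$ with $q(R)=Q/r^2$. The tangent line of $V$ at $f(R)^2$ is $V(f^2)-q(R)(\sigma-f^2)-\delta$, where, by \eqref{ode},
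\begin{align*}
\delta&=\int_r^R(q(s)-q(R))\,2f(s)f'(s)\,ds\\
&=f'(r)^2-f'(R)^2+\int_r^R\frac{f(s)^2}{s^2}\,2p(s)\big(k-s^2q(R)-kp(s)\big)\frac{ds}s.
\end{align*}
We use \eqref{p} and the inequality $2t(A-kt)\leq\max(A,0)^2/(2k)$ for $t\geq0$. This gives
$$
\frac{r^2\delta}{f^2}\leq p^2+\frac1{4k}\int_Q^k(k-y)^2\frac{dy}y\leq p^2+\frac{(k-Q)^3}{12kQ}.
$$
For $N=4,5,6$, the last fraction is less than $0.13$, $0.20$ and $0.27$, respectively. It is thus less than $N/20$, which proves \eqref{minor}.

\step{Step 3: Lower bound for $u$.} Rescale $B_r(c)$ to $B$ and expand $u$ in spherical harmonics. For the mode of degree zero, apply \eqref{picone} with $\phi=e^{-\kappa s^2/2}$ and $a=\kappa(N-\kappa)$. For the other modes, apply it with $\phi=se^{-\tilde\kappa s^2/2}$, $\tilde\kappa=\frac{N\kappa}{N+2}$, and $a=\kappa(N-\kappa)-k/s^2$. Together with \eqref{minor}, this yields
$$
\cE(u;B_r(c))\geq\frac{r^N}NV(f^2)+w\Big[\kappa-\frac{\kappa^2+p^2}N-\frac{3\kappa}{20}-\kappa b^2+(1-\tilde\kappa)\|\omega+\psi\|^2\Big].
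$$
We have $\|v\|^2=b^2+\|\omega+\psi\|^2$. Moreover, $t\|\omega+\psi\|^2+\|\psi\|^2\geq\frac t{1+t}$ for $t=1-p-\tilde\kappa>-1$. Using \eqref{EU} and $b=0.75$, we obtain $Z/w\geq1.035-T(p,\kappa)$, where
$$
T(p,\kappa)=\frac{N-2p^2}{N(N-2)}+\frac{\kappa^2}N+\frac{3\kappa}{20}-\frac7{16}(p+\kappa)+\frac1{2-p-\tilde\kappa}.
$$
The function $T$ is convex in $\kappa$. Its derivative $\partial_pT$ is convex in $p$ and negative at $p=0$. Hence the maximum of $T$ on $[0,1]\times[0,\frac13]$ is attained at a corner. At three of the corners, $T\leq1$. At the fourth, $T(1,\frac13)$ is less than $1.031$, $1.002$ and $0.986$ for $N=4,5,6$, respectively.
\end{proof}

\subsection{The motion of the center}

\begin{lemma}\label{lem:steer}
Let $(c,r)\in\mathcal K$ with $b<0.75$. There are $\xi\in\R^N$, $|\xi|\leq1$, and $\delta\geq0$ such that
$$Z(c-h\xi,r-h)\leq Z(c,r)-\delta h+o(h)\qquad\text{as }h\downarrow0.$$
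One can take $\delta>0$ unless $v=\omega$ and $g=p\,\omega$.
\end{lemma}

\begin{proof}
{\it Step 1: Differentiation.} A dot denotes $r\frac d{dh}$ at $h=0^-$ along $(c+h\xi,r+h)$. By \eqref{ode} and \eqref{move},
\begin{equation}\label{dots}
\dot v=\ell g+\xi\cdot\nabla_Sv-pv,\qquad\dot w=(N-2+2p)w,\qquad(wp)\dot{}=(k+p^2-r^2q)w.
\end{equation}
Write $\av v=be$ with $e\in\bS^k$, and let $Z_0=Z-w\Lambda(b)$. For $\lambda\geq0$, set
$$\mathcal D(\xi,\lambda e)=\dot Z_0/w+(N-2+2p)\Lambda(b)+2\lambda e\cdot\av{\dot v}.$$
If $b>0$, we take $2\lambda$ to be the right derivative of $\Lambda$ at $b$. Then
$$Z(c-h\xi,r-h)\leq Z(c,r)-\frac{hw}r\,\mathcal D(\xi,\lambda e)+o(h).$$
If $b=0$, the same inequality holds with $\mathcal D$ replaced by its minimum over the ball $|\lambda e|\leq0.45$. As $\mathcal D$ is affine in each of its two arguments, the minimax theorem allows $\xi$ to depend on $\lambda e$ in this case too.

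It therefore suffices to find, for each such $\lambda e$, a vector $\xi$ with $\mathcal D\geq0$, the inequality being strict unless $v=\omega$ and $g=p\,\omega$. We take
$$\xi=\tau e,\qquad0\leq\tau\leq\tfrac12.$$
This is where we use that the domain and the target have the same dimension.

Put $\omega_e=\omega\cdot e$ and $y=\psi+\lambda e$. By convexity, $V(|u|^2)\geq V(f^2)-qf^2(|v|^2-1)$. We insert this bound and \eqref{dots} in $\mathcal D$, and complete the square in $g$. The result is
\begin{equation}\label{DJ}
\mathcal D\geq\av{\ell|g-pv+y|^2}+\mathcal J,
\end{equation}
\begin{align*}
\mathcal J={}&\av{|\nabla_Sv|^2-k|v|^2-|y|^2}+(N-2+2p)(\|\psi\|^2+\Lambda)\\
&+\tau\av{\omega_e(|\nabla_Sv|^2-G|v|^2+2p\,y\cdot v-|y|^2)}+2\tau\av{y\cdot(e\cdot\nabla_S)v}.
\end{align*}
We introduce
$$
\Phi=(N-2)\Lambda-\lambda^2-kb^2,\qquad\eta=N-3+2p,
$$
$$
\alpha=(k-1+p)\lambda-(G-p)b,\qquad\beta=k+p-G,\qquad\mu=2k+2p-G.
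$$
Substitute $v=\omega+be+\psi$, use \eqref{ibp} and $\av\psi=0$, and drop the term $2p\Lambda\geq0$. We get
\begin{align}
\mathcal J\geq{}&\Phi+\frac{2\tau}N\big((k+p)\lambda-Gb\big)+\av{|\nabla_S\psi|^2-(k-\eta)|\psi|^2}\nonumber\\
&+2\tau\av{\omega_e\,\psi\cdot(\alpha e+\beta\omega)}+\tau\av{\omega_e(|\nabla_S\psi|^2+(k-1+2p-G)|\psi|^2)}.\label{J}
\end{align}

\step{Step 2: The case $b>0.35$.} We take $\tau=0$. Poincar\'e's inequality gives $\mathcal J\geq\Phi+\eta\|\psi\|^2$. For $N=4$, we have $\Phi=3(b-0.35)(0.65-b)$ on $(0.35,0.65)$ and $\Phi=-3b^2+2.4\,b-0.09$ on $[0.65,0.75)$. Both expressions are positive. Since $\Lambda\geq b^2$, $\Phi$ increases with $N$. Thus $\mathcal J>0$.

\step{Step 3: Reduction to finite dimensions.} Expand $\psi=\sum_{j\geq1}\psi_j$ in spherical harmonics, with eigenvalues $\nu_j=j(j+k-1)$. Multiplication by $\omega_e$ couples only consecutive degrees, and
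$$\av{\omega_e\nabla_S\psi_j\cdot\nabla_S\psi_{j+1}}=\tfrac12(\nu_j+\nu_{j+1}-k)\av{\omega_e\psi_j\cdot\psi_{j+1}}.$$
The last term of \eqref{J} therefore equals
$$2\tau\sum_{j\geq1}m_j\av{\omega_e\psi_j\cdot\psi_{j+1}},\qquad m_j=(j+1)(j+k-1)+2p-G,\qquad m_1=\mu.$$
By the three-term recurrence for Gegenbauer polynomials, the squared singular values of the coupling between degrees $j$ and $j+1$ are
$\frac{(j-i+1)(j+i+N-2)}{(2j+N-2)(2j+N)}$, $0\leq i\leq j$. For $N\geq4$ they are at most $\frac14$. Consequently
$$2\tau|\av{\omega_e\psi_j\cdot\psi_{j+1}}|\leq\tfrac12\|\psi_j\|\|\psi_{j+1}\|\leq\tfrac1{12}\|\psi_j\|^2+\tfrac34\|\psi_{j+1}\|^2.$$
We use this for $j\geq2$. In this range, Lemma \ref{lem:G} gives $0\leq m_j\leq(j+1)(j+k-1)$. Since $k-\eta\leq2$, the remaining coefficient of $\|\psi_j\|^2$ for $j\geq3$ is at least
$$\nu_j-2-\tfrac1{12}(\nu_j+j+k-1)-\tfrac34(\nu_j-j)\geq0.$$
That of $\|\psi_2\|^2$ is at least $2N-2-\frac N4\geq N+1$.

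Write $\psi_1=M\omega$ with $M\in\R^{N\times N}$, and let $L=\mu M+\beta I$. The terms that are linear in $\psi_2$ add up to $2\tau\av{\psi_2\cdot\omega_eL\omega}$. The component of degree two of $\omega_eL\omega$ has squared norm $\frac{|L|^2+(1-2/N)|Le|^2}{N(N+2)}$. Minimizing in $\psi_2$, we arrive at $N\mathcal J\geq H_\tau(M)$, where
\begin{align*}
H_\tau(M)={}&N\Phi+2\tau\big((k+p)\lambda-Gb+\alpha\,e\cdot Me\big)+\eta|M|^2\\
&-\frac{\tau^2}{(N+1)(N+2)}\Big(|L|^2+\frac{N-2}N|Le|^2\Big).
\end{align*}

\step{Step 4: We prove that $H_{1/2}>0$ for $0\leq b\leq0.35$ and $\lambda=\Lambda'(b)/2$.} Fix $M$, and regard $p$, $G$ and $b$ as independent variables. Then $H_{1/2}(M)$ is concave in $(p,G)$. By Lemma \ref{lem:G}, $(p,G)$ lies in the triangle with vertices $(0,0)$, $(0,N+\frac32)$ and $(2,2k)$. Moreover, $H_{1/2}(M)$ is concave in $b$ on $[0,0.2]$ and on $[0.2,0.35]$, because the coefficient of $b^2$ in $\Phi$ is $\frac N2-\frac{17}4$ and $-k$, respectively. It is thus enough to consider the three vertices and
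$$(b,\lambda,\Lambda)=(0,\,0.45,\,0),\qquad(0.2,\,0.75,\,0.24),\qquad(0.35,\,0.75,\,0.465).$$

Let $a_1=\frac1{4(N+1)(N+2)}$ and $a_2=\frac{2k}Na_1$. At each vertex, $\eta>a_2\mu^2\geq a_1\mu^2$. In an orthonormal basis containing $e$, the entries of $M$ decouple, and
$$
\min_MH_{1/2}=N\Phi+(k+p)\lambda-Gb-\frac{ka_1\eta\beta^2}{\eta-a_1\mu^2}-a_2\beta^2-\frac{(\alpha/2-a_2\mu\beta)^2}{\eta-a_2\mu^2}.
$$
The values of this rational expression, rounded down, are:
\begin{center}
\begin{tabular}{c|ccc|ccc|ccc}
$(p,G)$&\multicolumn{3}{c|}{$(0,0)$}&\multicolumn{3}{c|}{$(0,N+\frac32)$}&\multicolumn{3}{c}{$(2,2k)$}\\
$b$&0&0.2&0.35&0&0.2&0.35&0&0.2&0.35\\\hline
$N=4$&0.014&0.50&1.31&0.087&0.058&0.051&1.21&1.42&1.46\\
$N=5$&0.065&1.88&3.60&0.32&1.34&2.22&1.30&2.44&3.13\\
$N=6$&0.069&3.52&6.45&0.54&3.03&5.02&1.36&3.82&5.46
\end{tabular}
\end{center}
For instance, the first entry is $-\frac{81}{100}+\frac{27}{20}-\frac9{28}-\frac9{80}-\frac{81}{880}$. All entries are positive. This settles the case $0<b\leq0.35$, with $\tau=\frac12$.

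\step{Step 5: The case $b=0$.} Let $\lambda=0.45\,t$ with $0\leq t\leq1$, and take $\tau=t/2$. Every term of $H_\tau(M)$ other than $\eta|M|^2$ is proportional to $t^2$. Hence $H_\tau(M)$ is at least $t^2$ times its value for $t=1$, which is positive by Step 4. This gives $\mathcal D>0$ if $t>0$.

If $t=0$, then \eqref{DJ} and \eqref{J} give $\mathcal D\geq\|g-pv+\psi\|^2+\eta\|\psi\|^2$. This is positive unless $v=\omega$ and $g=p\,\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $N\geq7$ is proved in \cite{INSZ,IR}. The case $N=2$ follows from Theorem \ref{thm:2d}, since \eqref{convex} implies \eqref{mono}. Let $N\in\{4,5,6\}$.

Suppose that $Z$ takes a negative value on $\mathcal K$. Then so does $Z+\gamma r$ for some small $\gamma>0$. Since $|Z|\leq Cr^{N-2}$ on $\mathcal K$, the function $Z+\gamma r$ attains its negative minimum at some $(c,r)\in\mathcal K$. By Lemma \ref{lem:exit}, $b<0.75$ at this point. With $\xi$ given by Lemma \ref{lem:steer}, the point $(c-h\xi,r-h)$ belongs to $\mathcal K$ for small $h>0$, and $Z+\gamma r$ is strictly smaller there. This contradiction shows that $Z\geq0$ on $\mathcal K$.

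On the other hand, $Z(0,1)=\cE(u;B)-\cE(U;B)\leq0$. So $Z$ attains its minimum at $(0,1)$, where $b=0$. At this point, Lemma \ref{lem:steer} cannot hold with $\delta>0$. Hence $g=p\,\omega$, that is, $\partial_\nu u=\partial_\nu U$ on $\partial B$. By unique continuation, $u=U$.
\end{proof}

\appendix
\section{Appendix. A weighted inequality on the circle}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
We view $v$ as a $2\pi$-periodic function of $\theta$. If $v$ has winding number one and phase $\varphi$, the values of $\varphi(\theta+\pi)-\varphi(\theta)$ at $\theta$ and at $\theta+\pi$ add up to $2\pi$. So this difference equals $\pi$ somewhere. Under either hypothesis we may therefore shift $\theta$ so that
$$v(0)=-\kappa\,v(\pi)\qquad\text{for some }\kappa\in[0,1].$$
We look for $\ell=1+\xi\cos\theta$ with $\xi\in[0,1]$.

\step{Step 1: A family of Wirtinger inequalities.} For $\xi,\eta\in[0,1)$, set
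$$
P=\frac{\sqrt{1-\xi^2}}{\ell},\quad\tilde P=\frac{\sqrt{1-\eta^2}}{1-\eta\cos\theta},\quad
\kappa_0=\sqrt{\frac{(1-\xi)(1-\eta)}{(1+\xi)(1+\eta)}},\quad\Theta=\Big\langle\frac{4\ell}{P^2+3\tilde P^2}\Big\rangle.
$$
We claim that every $y\in H^1((0,\pi);\R^2)$ with $y(0)=-\kappa_0y(\pi)$ satisfies
\begin{equation}\label{half}
\Big(\frac1\pi\int_0^\pi\ell|y|\Big)^2\leq\frac\Theta\pi\int_0^\pi\ell|y'|^2.
\end{equation}
Indeed, $\vartheta=\int_0^\theta\tilde P$ maps $[0,\pi]$ onto itself. Write $y=(\ell\tilde P)^{-1/2}Y(\vartheta)$, so that $Y(0)=-Y(\pi)$. We have $(\ell^{1/2})''=\frac14(P^2-1)\ell^{1/2}$ and $(\tilde P^{-1/2})''=\frac14(\tilde P^2-1)\tilde P^{-1/2}$. An integration by parts then gives
$$\int_0^\pi\ell\Big(|y'|^2-\frac{P^2+3\tilde P^2}4|y|^2\Big)d\theta=\int_0^\pi(|Y'|^2-|Y|^2)\,d\vartheta\geq0,$$
by Wirtinger's inequality for antiperiodic functions. Now \eqref{half} follows from the Cauchy--Schwarz inequality.

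\step{Step 2: The case $\kappa\geq\frac4{21}$.} Take $\xi=\eta=\frac{1-\kappa}{1+\kappa}\leq0.68$, so that $\kappa_0=\kappa$. With $x=\xi\cos\theta$, symmetrization under $x\mapsto-x$ gives
$$
(1-\xi^2)\Theta=\Big\langle\frac{(1+x)(1-x^2)^2}{1+x+x^2}\Big\rangle=1-3\xi^2\Big\langle\frac{\cos^2\theta}{1+x^2+x^4}\Big\rangle.
$$
By Cauchy--Schwarz, the last mean is at least $(2+\frac32\xi^2+\frac54\xi^4)^{-1}\geq\frac13$. Thus $\Theta\leq1$. We conclude by applying \eqref{half} to $v_\pm(\theta)=v(\pm\theta)$.

\medskip
From now on $\kappa<\frac4{21}$. We write $v=|v|\mathbf n$ with $\mathbf n$ measurable and $|\mathbf n|=1$.

\step{Step 3: The case $v(0)\cdot\av{(1+\cos\theta)\mathbf n}\leq0$.} Take $\xi=1$, and put $s=\pi-|\theta|$ for $|\theta|\leq\pi$. Then
$$\av{\ell|v|}\leq\av{\ell\,\mathbf n\cdot(v-v(0))}\leq\av{(s-\sin s)|v'|}.$$
The conclusion follows from Cauchy--Schwarz, because
$$\int_0^\pi\frac{(s-\sin s)^2}{1-\cos s}\,ds=\Big[s+\sin s-s^2\cot\frac s2\Big]_0^\pi=\pi.$$

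\step{Step 4: The remaining case.} Here $v(0)\neq0$, and $e=v(\pi)/|v(\pi)|$ satisfies $e\cdot\av{(1+\cos\theta)\mathbf n}<0$. Take $\xi=\frac45$ and $\eta=\frac12$, so that $\kappa_0=1/\sqrt{27}>\kappa$. Since $\ell=\frac9{10}(1+\cos\theta)+\frac1{10}(1-\cos\theta)$, we have
$$\nu:=e\cdot\av{\ell\mathbf n}\leq\tfrac1{10}.$$

We first estimate $\Theta$. Apply $\frac1{A+A'}\leq\frac{(1-t)^2}A+\frac{t^2}{A'}$ with $A=3\tilde P^2$, $A'=P^2$ and $t=\frac{1-\cos\theta}{8\ell}$. This gives
$$
\Theta\leq\frac49\Big[\frac{29}{10}-\frac{13}8+\frac1{64}\Big(\Big\langle\frac{(2-\cos\theta)^2(1-\cos\theta)^2}\ell\Big\rangle+\frac{35}2\Big)\Big].
$$
From the expansion
\begin{equation}\label{fourier}
\frac1\ell=\frac53\Big(1+2\sum_{j\geq1}(-2)^{-j}\cos j\theta\Big),
\end{equation}
the mean above equals $4495/128$. Hence $\Theta<0.933$.

Let $t_0=\frac{\kappa_0}{1+\kappa_0}$ and $t_1=\frac\kappa{1+\kappa}<t_0$. For $\theta\in[0,\pi]$, define
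$$\gamma_\pm(\theta)=\int_\theta^\pi\ell(s)\mathbf n(\pm s)\,ds,\qquad\Gamma_\pm=\gamma_\pm-t_0\gamma_\pm(0).$$
The condition $y(0)=-\kappa_0y(\pi)$ means $y(0)=-t_0\int_0^\pi y'$. Under it, $\int_0^\pi\ell\,\mathbf n(\pm\theta)\cdot y=\int_0^\pi\Gamma_\pm\cdot y'$. Choosing $y'=\Gamma_\pm/\ell$ in \eqref{half}, we get $\frac1\pi\int_0^\pi|\Gamma_\pm|^2/\ell\leq\Theta$.

In the same way, $v(0)=-t_1\int_0^\pi v_\pm'$, and $\int_0^\pi v_\pm'=v(\pi)-v(0)$ is a positive multiple of $e$. Therefore
$$
\av{\ell|v|}=\frac1{2\pi}\sum_\pm\int_0^\pi(\Gamma_\pm+\delta e)\cdot v_\pm',\qquad\delta=(t_0-t_1)\pi\nu<0.051.
$$
If $\delta\leq0$, we drop the term $\delta e$ and conclude by Cauchy--Schwarz.

Let $\delta>0$, and set $\bar\gamma=\frac12e\cdot(\gamma_++\gamma_-)$. Since $\bar\gamma(0)=\pi\nu$ and $\delta\leq t_0\pi\nu$,
$$
I:=\frac1{2\pi}\sum_\pm\int_0^\pi\frac{|\Gamma_\pm+\delta e|^2}\ell\leq\Theta+\frac{2\delta}\pi\int_0^\pi\frac{\bar\gamma}\ell.
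$$
With $L(\theta)=\int_\theta^\pi\ell$, we have $\bar\gamma\leq\min(L,\,1.1\pi-L)=L-(2L-1.1\pi)_+$. By \eqref{fourier},
$$
\frac1\pi\int_0^\pi\frac L\ell=\frac53\Big(\frac\pi2-\frac4\pi\sum_{j\text{ odd}}\frac{2^{-j}}{j^2}\Big)-\frac{\log9}\pi<0.829.
$$
Using $L$ as the variable of integration and $\ell\leq1.8$, we also get $\frac1\pi\int_0^\pi(2L-1.1\pi)_+/\ell\geq\frac\pi{16}>0.196$. Thus
$$I<0.933+0.102\cdot0.633<1.$$
Since $\av{\ell|v|}^2\leq I\av{\ell|v'|^2}$, the proof is complete.
\end{proof}

\end{document}
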